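\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\newcommand{\leak}{\operatorname{leak}}

\begin{document}
\title{Universal Coding of Integers and Optimal Evolving Threshold Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evolving $k$-threshold secret sharing gives a share to each of infinitely many parties, so that any $k$ of them recover the secret and fewer learn nothing. For $k=2$, the possible share lengths are the codeword lengths of prefix codes of the integers. Komargodski, Naor and Yogev asked whether such a connection holds for larger $k$. For $k\ge4$, the published schemes give the $t$-th party about $(k-1)\log t$ bits. In this paper, we answer the question for every $k$ when reconstruction has zero error and an arbitrarily small statistical leakage is allowed: share lengths $m(t)$ are achievable for all large $t$ if and only if $\sum_t2^{-m(t)}<\infty$. Thus the optimal share size is $\log t+\log\log t+\cdots$, whatever the threshold. For $k=3$ we remove the leakage. Every prefix code yields a perfect scheme whose shares exceed the codeword lengths by an inverse-Ackermann term, and the same characterization holds whenever the series converges at a primitive recursive rate. Perfect privacy for $k\ge4$ is not settled here.
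\end{abstract}

\section{Introduction}\label{sec_intro}
A prefix code of the positive integers must fix its short codewords without knowing which large integers will be needed. The Kraft inequality~\cite{kraft} describes the cost of this exactly, and Elias's universal coding of integers (UCI)~\cite{Elias75} asks for the best way to pay it. Recently, Yan, Han and Zheng~\cite{YHZ26} determined the optimal expansion factor of a UCI. Among the applications that motivate their work is evolving secret sharing, which is the subject of this paper.

The problem, posed by Komargodski, Naor and Yogev~\cite{KNY18}, is as follows. A dealer holds an $L$-bit secret. Parties $1,2,3,\ldots$ arrive one at a time, with no bound on their number. Party $t$ receives a share of $m(t)$ bits, which is never updated. Any $k$ parties must be able to recover the secret, while any $k-1$ must learn nothing. The aim is to make $m(t)$ small. All logarithms below are binary.

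For $k=2$ and $L=1$, a scheme exists if and only if there is a prefix code with lengths $m(t)$~\cite{KNY18}. The choice of a scheme is then a UCI problem, and it has been studied as one~\cite{YL22}. Whether prefix codes also govern larger thresholds was left open in~\cite{KNY18}; see the discussion in~\cite{CCLY24}.

Earlier work on $k\ge3$ falls into three groups.
\begin{enumerate}
\item \emph{Perfect schemes for general $k$.} The scheme of~\cite{KNY18} has share size $(k-1)\log t+o(\log t)$. Cheng, Cao, Lin and Yu~\cite{CCLY24} turn a prefix code with lengths $\ell(t)$ into a scheme with share size $(k-1)(\ell(t)-1)+L$. Xing and Yuan~\cite{XY24} give another algebraic construction, whose leading coefficient also grows with $k$.
\item \emph{Perfect schemes for $k=3$.} D'Arco, De Prisco and De Santis~\cite{DDD21} proposed a scheme with leading term $\frac43\log t$. Cheng, Cao and Lin~\cite{CCL24} pointed out a flaw in its privacy and obtained share size $\log t+O((\log\log t)^2)$. They asked whether this is optimal, and whether the coefficient $k-1$ can be reduced for $k\ge4$.
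\item \emph{Relaxed models.} One may leave a gap between the privacy and reconstruction thresholds~\cite{BO20}, let reconstruction fail~\cite{DDDPV18}, or assume a computationally bounded adversary~\cite{FV24}.
\end{enumerate}

In this paper, the threshold is exact, reconstruction never fails, and the adversary is unbounded. Privacy is either statistical or perfect. The contributions are the following.
\begin{enumerate}
\item We prove that every scheme with leakage at most $\varepsilon<1$ obeys a Kraft-type inequality, which we call the \emph{sharing inequality} (Theorem~\ref{thm:ineq}). It extends the argument of Kilian and Nisan for perfect schemes, published in~\cite{CCX13}.
\item We prove a converse for every $k$ and every $\varepsilon>0$. Any prefix code gives a scheme with share size
\[
\ell(t)+O\big(L+\log(k/\varepsilon)\big),
\]
with no factor $k-1$ (Corollary~\ref{cor:explicit}). More precisely, the length functions achievable for all large $t$ are exactly those of prefix codes (Theorem~\ref{thm:main}).
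\item For $k=3$, we construct a \emph{perfect} scheme with share size
\[
\ell(t)+O\big(L\,\alpha\log(2\alpha)\big),\qquad \alpha=\alpha(\ell(t)),
\]
where $\alpha(\cdot)$ is an inverse Ackermann function (Theorem~\ref{thm:three}). Consequently, perfect $3$-threshold schemes match prefix codes in every iterated-logarithm term (Corollary~\ref{cor:logs}). In particular, the bound of~\cite{CCL24} is not optimal.
\end{enumerate}
For $k\ge4$ our schemes have positive leakage, so they do not improve the bounds known for perfect privacy.

The paper proceeds as follows. Section~\ref{sec_pre} fixes notation and recalls the results that we use. Section~\ref{sec_ineq} proves the sharing inequality. Section~\ref{sec_all} treats every threshold, and Section~\ref{sec_three} treats perfect privacy for threshold three. Section~\ref{sec_con} concludes.

\section{Preliminaries}\label{sec_pre}
This section defines the model and states three known results. The main symbols are listed in Table~\ref{tab1}.

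\begin{table}[!ht]
\centering
\caption{Main symbols}\label{tab1}
\begin{tabular}{c|l|c}
\hline\hline
Notation & Description & Definition\\
\hline\hline
$k$, $L$ & The threshold and the length of the secret & Section~\ref{sec_intro}\\
$m(t)$ & The share size of party $t$ & Section~\ref{sec_intro}\\
$\ell(t)$ & The length of the $t$-th codeword of a prefix code & Section~\ref{sec_intro}\\
$Z_T$ & The shares of the parties in $T$ & Section~\ref{sec_pre}\\
$\leak(T)$ & The leakage to the coalition $T$ & Eq.~\eqref{eq:leak}\\
$h(t)$, $q(t)$ & The tag of party $t$ and its number of values & Construction~\ref{con:tag}\\
$\beta_j$ & The label of depth $j$ & Eq.~\eqref{eq:label}\\
$F_d$, $b_i$, $\alpha$ & The Ackermann hierarchy and its inverse & Eqs.~\eqref{eq:F}, \eqref{eq:alpha}\\
$\omega_L(i)$ & The overhead of the perfect scheme & Eq.~\eqref{eq:omega}\\
\hline\hline
\end{tabular}
\end{table}

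\subsection{Notations}
Let $\mathbb N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A \emph{scheme} assigns to each secret $s\in\{0,1\}^L$ a joint distribution of shares $Z_1,Z_2,\ldots$. It has \emph{share size} $m(t)$ if $Z_t$ takes values in a fixed set of at most $2^{m(t)}$ elements. The dealer samples $Z_t$ when party $t$ arrives, conditionally on the secret and the earlier shares. As usual, the indices of the parties are public.

For a finite set $T\subset\mathbb N$, write $Z_T=(Z_t)_{t\in T}$, and let $P^s_T$ be the distribution of $Z_T$ under the secret $s$. Define
\begin{equation}\label{eq:leak}
\leak(T)\triangleq\max_{s,s'}\ \frac12\sum_z\big|P^s_T(z)-P^{s'}_T(z)\big|.
\end{equation}

\begin{definition}
A scheme is an \emph{evolving $k$-threshold scheme with leakage $\varepsilon$} if the following hold.
\begin{enumerate}
\item[$(1)$] If $|S|=k$, the distributions $P_S^s$ for distinct secrets $s$ have disjoint supports.
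\item[$(2)$] If $|T|\le k-1$, then $\leak(T)\le\varepsilon$.
\end{enumerate}
It is \emph{perfect} if $\varepsilon=0$. Its leakage is \emph{vanishing} if, for every $\eta>0$, there is an $N$ such that $\leak(T)\le\eta$ whenever $|T|\le k-1$ and $|T\cap[N]|\le1$.
\end{definition}
Condition $(1)$ says that any $k$ parties recover the secret with probability one. We say that a scheme, or a prefix code, \emph{eventually achieves} a function $m:\mathbb N\to\mathbb N$ if its $t$-th share, or codeword, has at most $m(t)$ bits for all but finitely many $t$. Throughout, $k\ge2$.

\subsection{Some results on prefix codes and evolving schemes}
\begin{theorem}[\cite{kraft}]\label{thm:kraft}
A binary prefix code of $\mathbb N$ with lengths $\ell(t)$ exists if and only if $\sum_t2^{-\ell(t)}\le1$.
\end{theorem}

\begin{theorem}[\cite{KNY18}]\label{thm:kny}
For fixed $k$ and $L$, there is a perfect evolving $k$-threshold scheme with share size $(k-1)\log t+o(\log t)$.
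\end{theorem}

The next scheme is from~\cite{CCLY24}. We include its short proof.
\begin{lemma}[\cite{CCLY24}]\label{lem:pair}
A prefix code with lengths $\ell(t)$ gives a perfect evolving $2$-threshold scheme with share size $\ell(t)+L-1$, in which each single share is uniformly distributed.
\end{lemma}
\begin{proof}
Regard the secret $s$ and the $t$-th codeword $y_t$ as polynomials in $\mathbb F_2[z]$, with the first bit as the constant term. Let $r\in\mathbb F_2[[z]]$ have independent uniform coefficients. Party $t$ receives $r+sy_t \bmod z^{\ell(t)+L-1}$, which is uniform.

For $t\ne t'$, the prefix property gives $y_t-y_{t'}=z^ju$, where $u$ is a unit and $j<\min\{\ell(t),\ell(t')\}$. The two shares determine $z^jus\bmod z^{j+L}$, and hence $s$.
\end{proof}

\section{The Sharing Inequality}\label{sec_ineq}
In this section, we show that zero-error reconstruction forces a Kraft-type inequality, even when the leakage is close to $1$. As in the Kilian--Nisan argument, we compare two dealings with different secrets and count the parties at which they agree.

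\begin{theorem}\label{thm:ineq}
Let an evolving $k$-threshold scheme have leakage $\varepsilon<1$ and share size $m(t)$. For every set $W$ of $k-2$ parties,
\begin{equation}\label{eq:ineq}
\sum_{t\notin W}2^{-m(t)}\le\frac1{(1-\varepsilon)^2}.
\end{equation}
\end{theorem}
\begin{proof}
Fix two secrets, called $0$ and $1$, and a finite set $B$ disjoint from $W$. Put
\[
M(z)\triangleq\max\{P^0_W(z),P^1_W(z)\},\qquad
\tau\triangleq\sum_z\min\{P^0_W(z),P^1_W(z)\}.
\]
Then $\sum_zM(z)=2-\tau$. Below, $z$ ranges over the values with $M(z)>0$. For possible values $y,y'$ of $Z_B$, define
\[
\nu(z,y,y')\triangleq\frac{P^0_{W\cup B}(z,y)\,P^1_{W\cup B}(z,y')}{M(z)}.
\]
The total mass of $\nu$ is $\sum_zP^0_W(z)P^1_W(z)/M(z)=\tau$.

For $t\in B$, let $E_t$ be the event $y_t=y'_t$. Suppose that $\nu(E_t\cap E_{t'})>0$ for some $t\ne t'$. Then the $k$ parties of $W\cup\{t,t'\}$ have a share vector that is possible under both secrets, which is excluded. Therefore,
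\begin{equation}\label{eq:disjoint}
\sum_{t\in B}\nu(E_t)\le\tau.
\end{equation}

Now fix $t\in B$, and let $\mu(z,x)\triangleq\min\{P^0_{W\cup\{t\}}(z,x),P^1_{W\cup\{t\}}(z,x)\}$. Since $|W\cup\{t\}|=k-1$, we have $\sum_{z,x}\mu(z,x)\ge1-\varepsilon$. The share $x$ takes at most $2^{m(t)}$ values, so the Cauchy--Schwarz inequality gives
\[
\nu(E_t)\ge\sum_{z,x}\frac{\mu(z,x)^2}{M(z)}
\ge\frac{\big(\sum_{z,x}\mu(z,x)\big)^2}{2^{m(t)}\sum_zM(z)}
\ge\frac{(1-\varepsilon)^2}{2^{m(t)}(2-\tau)}.
\]
Together with Equation~\eqref{eq:disjoint}, this yields
\[
(1-\varepsilon)^2\sum_{t\in B}2^{-m(t)}\le\tau(2-\tau)\le1.
\]
Since $B$ is arbitrary, Equation~\eqref{eq:ineq} follows.
\end{proof}

\begin{corollary}\label{cor:conv}
If an evolving $k$-threshold scheme with leakage $\varepsilon<1$ eventually achieves $m$, then $\sum_t2^{-m(t)}<\infty$.
\end{corollary}

\section{Optimal Schemes for Every Threshold}\label{sec_all}
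In this section, we prove that the condition of Corollary~\ref{cor:conv} is also sufficient.

\subsection{Schemes from tags}
Mapping many parties onto a few virtual ones is a classical device; see the perfect hash family constructions of~\cite{BBDW96}. There, many maps are used, so that every qualified set is separated by one of them. We use a single random map. A qualified set that it fails to separate contains two parties with the same image, and those two recover the secret through a threshold-two scheme. Thus the prefix code is paid for only once.

\begin{construction}\label{con:tag}
The ingredients are a prefix code with lengths $\ell(t)$, a nondecreasing function $q:\mathbb N\to\mathbb N$, and a perfect $k$-threshold \emph{base scheme} on the virtual parties $j\in\bigcup_t[q(t)]$, with share size $m_0(j)$. The dealer makes the following mutually independent choices.
\begin{enumerate}
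\item It shares $s$ by the base scheme, obtaining shares $X_j$.
\item For each $j$, it shares $s$ afresh by Lemma~\ref{lem:pair}, obtaining shares $Y_{j,1},Y_{j,2},\ldots$.
\item For each $t$, it chooses a \emph{tag} $h(t)$ uniformly from $[q(t)]$.
\end{enumerate}
Party $t$ receives $\big(h(t),\,X_{h(t)},\,Y_{h(t),t}\big)$.
\end{construction}

Define
\[
\kappa(q)\triangleq\lceil\log q\rceil+\max_{j\le q}m_0(j)+L-1.
\]
\begin{lemma}\label{lem:tag}
Construction~\ref{con:tag} has the following properties.
\begin{enumerate}
\item[$(1)$] Its share size is at most $\ell(t)+\kappa(q(t))$.
\item[$(2)$] Any $k$ parties recover the secret with probability one.
\item[$(3)$] A single party has leakage $0$. If $2\le|T|\le k-1$ and $t_2$ is the second smallest element of $T$, then
\[
\leak(T)\le\binom{k-1}{2}\frac1{q(t_2)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item[$(1)$] Add the lengths of the three components.
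\item[$(2)$] If the $k$ tags are distinct, the parties hold $k$ distinct shares of the base scheme. Otherwise, two parties $t\ne t'$ have the same tag $j$. They hold $Y_{j,t}$ and $Y_{j,t'}$, which determine $s$.
\item[$(3)$] The distribution of the tags does not depend on $s$. Condition on any values of the tags of $T$ that are distinct. Then $T$ holds at most $k-1$ base shares, together with one share from each of $|T|$ independent copies of the scheme of Lemma~\ref{lem:pair}. The former have a distribution that does not depend on $s$. The latter are uniform and independent of the former.

Hence $\leak(T)$ is at most the probability that two tags in $T$ coincide. For $t<t'$ in $T$, we have $[q(t)]\subseteq[q(t')]$ and $t'\ge t_2$, so
\[
\Pr\big(h(t)=h(t')\big)=\frac1{q(t')}\le\frac1{q(t_2)}.
\]
A union bound over the pairs finishes the proof.
\end{enumerate}
\end{proof}

Two choices of the base scheme give explicit bounds.
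\begin{corollary}\label{cor:explicit}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item[$(1)$] Put $c\triangleq\max\{L,\lceil\log(k^2/\varepsilon)\rceil\}$. Every prefix code with lengths $\ell(t)$ gives an evolving $k$-threshold scheme with leakage $\varepsilon$ and share size
\[
\ell(t)+2c+L-1.
\]
\item[$(2)$] For fixed $k$, $L$ and $\varepsilon$, there is a scheme with share size $\log t+O(\sqrt{\log t})$ in which $\leak(T)\le\varepsilon\,2^{-\sqrt{\log t_2}}$ whenever $2\le|T|\le k-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(1)$, take $q(t)=2^c$ and identify the virtual parties with $\mathbb F_{2^c}$. Use Shamir's scheme~\cite{Shamir79}, with the secret as the coefficient of $x^{k-1}$ and the lower coefficients uniform. Then $m_0(j)=c$, and Lemma~\ref{lem:tag} applies.

For $(2)$, take $q(t)=\lceil(k^2/\varepsilon)2^{\sqrt{\log t}}\rceil$, the base scheme of Theorem~\ref{thm:kny}, and Elias's $\delta$ code~\cite{Elias75}. Then $\ell(t)=\log t+O(\log\log t)$ and $\kappa(q(t))=O(\sqrt{\log t})$.
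\end{proof}

Part $(1)$ carries every UCI guarantee over to every threshold. If a UCI has expansion factor $K$, then for each nonincreasing distribution $P$ on the parties, the average share size is at most $K\max\{1,H(P)\}+2c+L-1$. By~\cite{YHZ26}, one may take $K<2.000125$.

\begin{remark}
The unbounded growth of the shares comes from zero-error reconstruction. If the component $Y_{h(t),t}$ is deleted in part $(1)$, the shares have $2c$ bits and privacy is perfect, but a qualified set may fail with probability up to $\varepsilon$. With that component, two parties with equal tags learn the secret. So for $k\ge3$ the leakage of Construction~\ref{con:tag} is positive.
\end{remark}

\subsection{The characterization}
We can now state the main theorem of this section.
\begin{theorem}\label{thm:main}
Let $k\ge2$, $L\ge1$, $0<\varepsilon<1$ and $m:\mathbb N\to\mathbb N$. The following are equivalent.
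\begin{enumerate}
\item[$(1)$] $\sum_t2^{-m(t)}<\infty$.
\item[$(2)$] Some prefix code of the integers eventually achieves $m$.
\item[$(3)$] Some evolving $k$-threshold scheme with leakage $\varepsilon$ eventually achieves $m$.
\item[$(4)$] Some evolving $k$-threshold scheme with leakage $\varepsilon$, whose leakage is moreover vanishing, eventually achieves $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:kraft} gives $(2)\Rightarrow(1)$. The implication $(4)\Rightarrow(3)$ is immediate, and $(3)\Rightarrow(1)$ is Corollary~\ref{cor:conv}. We prove that $(1)$ implies both $(2)$ and $(4)$.

Use the base scheme of Theorem~\ref{thm:kny}, and let $q_0\triangleq\lceil k^2/\varepsilon\rceil$. Since the series converges, there are integers $N_0<N_1<\cdots$ with
\[
\sum_{t>N_i}2^{-m(t)}\le2^{-\kappa(q_0+i)-i-2}\qquad(i\ge0).
\]
Define
\[
\big(q(t),\ell(t)\big)\triangleq
\begin{cases}
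(q_0,\ t+1), & t\le N_0,\\
\big(q_0+i,\ m(t)-\kappa(q_0+i)\big), & N_i<t\le N_{i+1}.
\end{cases}
\]
Then
\[
\sum_t2^{-\ell(t)}\le\frac12+\sum_{i\ge0}2^{-i-2}=1.
\]
In particular, all $\ell(t)$ are positive. By Theorem~\ref{thm:kraft}, they are the lengths of a prefix code, and this code proves $(2)$.

Apply Construction~\ref{con:tag} with this code and this $q$. By Lemma~\ref{lem:tag}, the share size is at most $m(t)$ for every $t>N_0$. The leakage is at most $k^2/q_0\le\varepsilon$, and it is vanishing because $q(t)\to\infty$. This proves $(4)$.
\end{proof}
The parameters $k$, $L$ and $\varepsilon$ do not occur in condition $(1)$. They influence only the finitely many exceptional shares.

\section{Perfect Schemes for Threshold Three}\label{sec_three}
In this section, we remove the leakage for $k=3$. The parties are placed at the leaves of a tree, and a small scheme runs at each node. Each node adds an overhead to the shares below it, so we then build a very shallow tree for any given prefix code. We identify the set of secrets with $\mathbb K\triangleq\mathbb F_{2^L}$.

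\subsection{The scheme at one node}
The idea of completing two long shares by a short piece of information appears in~\cite{DDD21,CCL24}. We need the following form of it, in which any two shares reveal a prescribed label.

\begin{lemma}\label{lem:node}
Let $e\ge0$ and $\lambda\ge1$ be integers. A pair $(s,\beta)\in\mathbb K\times\mathbb K^\lambda$ can be shared among $2^e$ parties, with at most $e+L(\lambda+1)$ bits each, so that the following hold.
\begin{enumerate}
\item[$(1)$] Each single share is uniform on a fixed set.
\item[$(2)$] Any two shares determine $\beta$, and their joint distribution depends only on $\beta$.
\item[$(3)$] Any three shares determine $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb E$ be the extension of $\mathbb K$ of degree $\lceil e/L\rceil+\lambda$. Fix a surjective $\mathbb K$-linear map $\pi:\mathbb E\to\mathbb K^\lambda$, and let $V$ be its kernel. Since $|V|\ge2^e$, the parties can be named by distinct elements $x\in V$.

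Choose $a_1$ uniformly from $\pi^{-1}(\beta)$ and, independently, $a_0$ uniformly from $\mathbb E$. Party $x$ receives
\[
f(x)=sx^2+a_1x+a_0.
\]
This share has $L(\lceil e/L\rceil+\lambda)\le e+L(\lambda+1)$ bits. Property $(1)$ holds because of $a_0$, and $(3)$ holds by interpolation.

For $x\ne y$, the pair $(f(x),f(y))$ is in fixed bijection with the pair consisting of $f(x)$ and
\[
\frac{f(x)-f(y)}{x-y}=a_1+s(x+y).
\]
Since $V$ is a $\mathbb K$-subspace, $s(x+y)\in V$. The displayed element is therefore uniform on $\pi^{-1}(\beta)$, whatever $s$ is. Given $a_1$, the value $f(x)$ is uniform on $\mathbb E$. This proves $(2)$.
\end{proof}

\subsection{Schemes from trees}
Let $\gamma(j)$ be the $j$-th codeword of Elias's $\gamma$ code~\cite{Elias75}, whose length is $\lambda_j\triangleq2\lfloor\log j\rfloor+1$. Let $r_1,r_2,\ldots$ be independent and uniform on $\mathbb K$. Define the \emph{labels}
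\begin{equation}\label{eq:label}
\beta_j\triangleq\big(r_i+s\,\gamma(j)_i\big)_{1\le i\le\lambda_j}\in\mathbb K^{\lambda_j}.
\end{equation}
Each label is uniform. Two labels with different indices determine $s$, because the two codewords differ in a position that both contain. This is the prefix-code scheme of~\cite{KNY18} over $\mathbb K$.

A \emph{sharing tree} is a rooted tree whose leaves are the parties, each at finite depth, together with an integer $e_v\ge0$ at each internal node $v$, such that $v$ has at most $2^{e_v}$ children. The root has depth $1$. The ancestors of a leaf do not include the leaf itself.

\begin{construction}\label{con:tree}
Given a sharing tree, the dealer first draws the labels. At each internal node $v$, of depth $j$, it shares $(s,\beta_j)$ among the children of $v$ by Lemma~\ref{lem:node}, with $e=e_v$ and fresh randomness. For each ancestor $v$ of party $t$, that party receives the share of the child of $v$ on the path to $t$.
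\end{construction}

\begin{lemma}\label{lem:tree}
Construction~\ref{con:tree} is a perfect evolving $3$-threshold scheme. If party $t$ has at most $D$ ancestors, its share size is at most
\[
\sum_{v\text{ ancestor of }t}e_v+2LD\big(\lfloor\log D\rfloor+1\big).
\]
\end{lemma}
\begin{proof}
The ancestors have depths at most $D$, and $\lambda_j+1\le2(\lfloor\log D\rfloor+1)$ for $j\le D$. The size bound thus follows from Lemma~\ref{lem:node}.

\emph{Reconstruction.} Let $v$ be the lowest common ancestor of three parties. There are two cases.
\begin{enumerate}
\item The parties lie below three different children of $v$. Then they recover $s$ at $v$.
\item The parties lie below exactly two children of $v$. Then they recover the label at $v$. Two of them also separate at a node $w$ strictly below $v$, where they recover a second label. Since $v$ and $w$ have different depths, these labels determine $s$.
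\end{enumerate}

\emph{Privacy.} The paths of two parties separate at exactly one node $w$, of depth $j$, say. At every other node, the two parties together hold at most one distinct share.

Condition on $s$ and on all labels. The schemes at different nodes are then independent. The shares held outside $w$ are uniform, and the distribution of the two shares at $w$ depends only on $\beta_j$. Finally, $\beta_j$ is uniform for every $s$. Hence the distribution of the two parties' view does not depend on $s$.
\end{proof}

\subsection{Shallow trees for a prefix code}
The code tree itself is a sharing tree with $\sum e_v=\ell(t)$, but its depth $\ell(t)$ is too large. We compress it by a recursion of the kind familiar from range queries~\cite{Yao82}.

For $b\in\mathbb N$, define
\begin{equation}\label{eq:F}
F_0(b)\triangleq b+1,\qquad F_{d+1}(b)\triangleq F_d^{(b)}(b+1),
\end{equation}
where $F_d^{(b)}$ denotes the $b$-fold iterate. By induction, $F_d(b)>b$, and $F_d(b)$ is increasing in both $b$ and $d$. Put
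\begin{equation}\label{eq:alpha}
b_1\triangleq1,\qquad b_{i+1}\triangleq F_i(b_i),\qquad
\alpha(g)\triangleq i\quad\text{for } b_i\le g<b_{i+1}.
\end{equation}
Thus $b_2=3$ and $b_3=39$, while $b_4$ exceeds a tower of $39$ twos. Since $b_{i+1}\ge F_i(i)$, the function $\alpha$ grows no faster than an inverse Ackermann function.

\begin{lemma}\label{lem:schedule}
For $d\ge0$ and $b\ge1$, the integers in $[b,F_d(b))$ can be arranged as the vertices of a tree with root $b$ so that the following hold.
\begin{enumerate}
\item[$(1)$] Every vertex is at most $d$ edges from the root.
\item[$(2)$] Every child is larger than its parent.
\item[$(3)$] Each vertex $g$ has at most $g$ children.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=0$, the only vertex is $b$. Assume the statement for $d$, and put $c_0\triangleq b+1$ and $c_{i+1}\triangleq F_d(c_i)$. Then $c_b=F_{d+1}(b)$. The $b$ intervals $[c_i,c_{i+1})$, for $0\le i<b$, partition $[b+1,F_{d+1}(b))$. Arrange each of them by the induction hypothesis, and make their roots the children of $b$.
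\end{proof}

\begin{lemma}\label{lem:shallow}
Let $\ell(t)$ be the lengths of a prefix code of $\mathbb N$. There is a sharing tree in which every party $t$, with $i=\alpha(\ell(t))$, has at most $2i+1$ ancestors and satisfies
\[
\sum_{v\text{ ancestor of }t}e_v=\ell(t)+i+2.
\]
\end{lemma}
\begin{proof}
Let \emph{epoch $i$} be the set of parties with $b_i\le\ell(t)<b_{i+1}$. It is finite, by the Kraft inequality. We first build a tree for one epoch, and then join the epochs.

\emph{One epoch.} Apply Lemma~\ref{lem:schedule} with $d=i$ and $b=b_i$, and write $p(g)$ for the parent of $g\in(b_i,b_{i+1})$. A \emph{bundle of rank $g$} is a finite sharing tree on some parties of the epoch in which each leaf $t$ satisfies
\[
\sum_{v\text{ ancestor of }t}e_v=\ell(t)-g.
\]
Give such a bundle the \emph{mass} $2^{-g}$. Initially, each party $t$ is a one-vertex bundle of rank $\ell(t)$, so the total mass is at most $1$.

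Process $g=b_{i+1}-1,\ldots,b_i+1$ in decreasing order. Divide the bundles of rank $g$ into groups of $2^{g-p(g)}$, of which at most one is incomplete. Join each group below a new node $v$ with $e_v=g-p(g)$. The result is a bundle of rank $p(g)$.

A complete group keeps its mass, and the incomplete group gains less than $2^{-p(g)}$. By Lemma~\ref{lem:schedule}$(3)$, the total gain is at most
\[
\sum_g2^{-p(g)}\le\sum_{b\ge1}b\,2^{-b}=2.
\]
Since $p(g)<g$, at the end every bundle has rank $b_i$. There are therefore at most $3\cdot2^{b_i}$ bundles. By Lemma~\ref{lem:schedule}$(1)$, each party has been joined below at most $i$ new nodes.

Join all these bundles below one node $w_i$ with $e_{w_i}=b_i+2$. Each party of the epoch now has at most $i+1$ ancestors, and their values $e_v$ sum to $\ell(t)+2$.

\emph{All epochs.} Take nodes $u_1,u_2,\ldots$, with $u_1$ as the root. Let the children of $u_i$ be $w_i$ and $u_{i+1}$, omitting $w_i$ if epoch $i$ is empty, and put $e_{u_i}=1$. A party of epoch $i$ gains the $i$ ancestors $u_1,\ldots,u_i$. This gives both assertions.
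\end{proof}

\subsection{The share size of perfect schemes}
Define the increasing function
\begin{equation}\label{eq:omega}
\omega_L(i)\triangleq i+2+2L(2i+1)\big(\lfloor\log(2i+1)\rfloor+1\big)=O\big(Li\log(2i)\big).
\end{equation}
Lemmas~\ref{lem:tree} and~\ref{lem:shallow} together prove the main theorem of this section.

\begin{theorem}\label{thm:three}
For every prefix code of $\mathbb N$ with lengths $\ell(t)$, there is a perfect evolving $3$-threshold scheme for $L$-bit secrets with share size at most
\[
\ell(t)+\omega_L\big(\alpha(\ell(t))\big).
\]
\end{theorem}

This overhead can be absorbed unless the Kraft series converges extremely slowly. We say that $\sum_t2^{-m(t)}$ \emph{converges at a primitive recursive rate} if there is a primitive recursive function $\rho$ such that
\begin{equation}\label{eq:rate}
\sum_{t:\ m(t)\ge\rho(j)}2^{-m(t)}\le2^{-j}\qquad(j\in\mathbb N)
\end{equation}
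and the whole sum is finite. We use the standard fact that every primitive recursive function is eventually bounded by some level $f_d$ of the hierarchy $f_0(b)=b+1$, $f_{d+1}(b)=f_d^{(b)}(b)$; see~\cite{LW70}. Induction gives $F_d\ge f_d$.

\begin{theorem}\label{thm:eventual}
If $\sum_t2^{-m(t)}$ converges at a primitive recursive rate, then for every $L$ some perfect evolving $3$-threshold scheme eventually achieves $m$. If the series diverges, no such scheme does.
\end{theorem}
\begin{proof}
The second statement is Corollary~\ref{cor:conv}.

For the first, note that $i\mapsto\rho((i+1)^2)$ is primitive recursive, and that $b_{i+1}\ge F_i(i)\ge f_d(i)$ for $i\ge d$. Hence $b_i\ge\rho(i^2)$ for all large $i$. For these $i$, Equation~\eqref{eq:rate} gives
\[
\sum_{t:\ \alpha(m(t))=i}2^{-m(t)+\omega_L(i)}\le2^{-i^2+\omega_L(i)}.
\]
The right-hand side is summable in $i$, and each of the finitely many remaining values of $i$ contributes a finite amount. So there is an $N$ with
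\[
\sum_{t>N}2^{-m(t)+\omega_L(\alpha(m(t)))}\le\frac12.
\]

Put $\ell(t)\triangleq t+1$ for $t\le N$, and $\ell(t)\triangleq m(t)-\omega_L(\alpha(m(t)))$ for $t>N$. These are positive integers that satisfy the Kraft inequality. For $t>N$ we have $\ell(t)\le m(t)$, so the scheme of Theorem~\ref{thm:three} has share size at most
\[
\ell(t)+\omega_L\big(\alpha(m(t))\big)=m(t).
\]
\end{proof}

Let $\log^{(r)}$ denote the $r$-fold iterated logarithm.
\begin{corollary}\label{cor:logs}
Fix $r\ge2$ and $\eta\ge0$, and suppose that, for all large $t$,
\[
m(t)=\Big\lceil\log t+\log^{(2)}t+\cdots+\log^{(r-1)}t+(1+\eta)\log^{(r)}t\Big\rceil.
\]
A perfect evolving $3$-threshold scheme can eventually achieve $m$ if and only if $\eta>0$. The same holds for every threshold $k\ge2$ with any leakage $\varepsilon\in(0,1)$.
\end{corollary}
\begin{proof}
By the integral test, the Kraft series diverges for $\eta=0$. For $\eta>0$, its tail beyond $N$ is $O\big((\log^{(r-1)}N)^{-\eta}\big)$. Moreover, $m(t)\ge g$ implies $t\ge2^{g/2}$ once $g$ is large. Thus Equation~\eqref{eq:rate} holds with $\rho$ an iterated exponential of fixed height. Now apply Theorems~\ref{thm:eventual} and~\ref{thm:main}.
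\end{proof}

\section{Conclusions}\label{sec_con}
We have shown that prefix codes of the integers describe evolving threshold secret sharing well beyond threshold two. With zero-error reconstruction and arbitrarily small leakage, every threshold has the same eventually achievable share lengths, namely those with a convergent Kraft series. For threshold three, this remains true with perfect privacy whenever the series converges at a primitive recursive rate. For an arbitrary prefix code, the perfect scheme loses only an inverse-Ackermann term.

Two questions remain. The first is whether that term can be replaced by a constant. The second is whether share size $(1+o(1))\log t$ is possible with perfect privacy for $k\ge4$. By Theorem~\ref{thm:main}, a proof that it is impossible could not apply to schemes with small positive leakage, even if that leakage is vanishing.

\end{document}
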